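\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\DD{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\GG{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\QQ{\mathcal{Q}}
\def\VV{\mathcal{V}}
\def\eps{\varepsilon}
\def\htop{h^1_{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\LIM}{LIM}

\title[Entropy on curves of generic endomorphisms]{Entropy on curves of generic and stable endomorphisms of projective space}
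\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\P^k$ of degree $d$, with $k,d\geq 2$. The entropy $\htop(f)$ of De Th\'elin and Vigny counts orbits of local analytic curves and is at most $(k-1)\log d$. We prove that this bound is attained by every stable endomorphism, and on a dense $G_\delta$ subset of the space of all endomorphisms, with no assumption on the Julia sets.

The main step is a rigidity theorem: if a part of the trace measure of the Green current $T^{k-1}$ has entropy larger than $(k-1)\log d$, then $f$ lies in the bifurcation locus.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020):} 37B40, 37F80, 37F46, 32U40.

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\P^k$ of algebraic degree $d$, where $k,d\geq2$. These maps form a Zariski open subset $\HH$ of a projective space. Their topological entropy sees only the degree: it is always $k\log d$ (see \cite{Gr1,DS2}). De Th\'elin and Vigny \cite{DTV} obtained finer invariants $h^l_{\mathrm{top}}(f)$ by letting $f$ act on local analytic sets of dimension $l$ instead of points (see \cite{DT3} for a variant). We determine this invariant for $l=1$ and typical $f$. On $\P^2$, this is the only dimension $l$ for which the answer is not classical.

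\begin{definition*}[\cite{DTV}]
An $(n,\delta)$-curve centered at $x$ is an analytic subset $W\ni x$ of $B(x,e^{-n\delta})$, of pure dimension $1$ and area at most $1$. Two such curves $W,W'$ are separated if, for some $0\leq j<n$, every point of $f^j(W)$ is at distance at least $\delta$ from $f^j(W')$. If $N(n,\delta)$ is the largest number of pairwise separated $(n,\delta)$-curves, then
\[\htop(f):=\varlimsup_{\delta\to0}\varlimsup_{n\to\infty}\frac1n\log N(n,\delta).\]
\end{definition*}

Let $T$ be the Green current of $f$ and $J_q:=\supp T^q$. It is proved in \cite{DTV} that
\begin{equation}\label{upper}
\htop(f)\leq(k-1)\log d,
\end{equation}
with equality if $f$ has a saddle measure of entropy $(k-1)\log d$. On $\P^2$, the same paper shows that equality holds if $J_1\neq J_2$ and $f$ is generic in the sense of \cite{DT1}, and that $\htop(f)=0$ for Latt\`es maps. Both criteria for equality start from an assumption on the dynamics of $f$. Our main result is that a typical map needs none.

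\begin{theorem}\label{generic}
For every $\eta>0$, there is a dense open subset of $\HH$ on which $\htop\geq(k-1)\log d-\eta$. In particular,
\[\htop(f)=(k-1)\log d\]
for all $f$ in a dense $G_\delta$ subset of $\HH$.
\end{theorem}

The proof links $\htop$ to the bifurcation theory of Berteloot, Bianchi and Dupont \cite{BBD} (see also \cite{BJX}). A map $f$ is \emph{stable} if the sum of the Lyapunov exponents of the equilibrium measure $\mu:=T^k$ is pluriharmonic near $f$ in $\HH$. Equivalently, the repelling cycles in $J_k$ move holomorphically near $f$. The other maps form the \emph{bifurcation locus}. On the stable maps, there is no exceptional set.

\begin{theorem}\label{stable}
Every stable $f\in\HH$ satisfies $\htop(f)=(k-1)\log d$.
\end{theorem}

This does not imply Theorem~\ref{generic}, because stable maps are not dense \cite{Du,Ta}. We deduce Theorem~\ref{stable} from a rigidity property of the trace measure $\sigma:=T^{k-1}\wedge\omega$, where $\omega$ is the Fubini--Study form. The same property has a consequence in classical terms.

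\begin{theorem}\label{singular}
If $f\in\HH$ is stable, then $\sigma$ is singular with respect to every ergodic measure of entropy larger than $(k-1)\log d$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem~\ref{generic} shows that $\htop$ is discontinuous at every Latt\`es map of $\P^2$.
\item Theorem~\ref{singular} extends the known fact that Latt\`es maps bifurcate. Its model in dimension one is the absence of invariant line fields at conical points of non-Latt\`es maps (see \cite{Mc1}). Quasiconformal deformations are not available here, and we use a martingale instead.
\item We do not treat $h^l_{\mathrm{top}}$ for $2\leq l\leq k-1$, and we make no claim about Lebesgue almost every map.
\end{enumerate}
\end{remark}

In Section~\ref{s:gap}, we complexify Yomdin's charts to show that a strict inequality in \eqref{upper} forces $\sigma$ to have entropy larger than $(k-1)\log d$. In Section~\ref{s:stable}, we show that such a map cannot be stable. In Section~\ref{s:generic}, we perturb it to create a periodic point with a zero eigenvalue, which restores the maximal value of $\htop$.

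\section{Relating $\htop(f)$ to the trace measure of $T^{k-1}$}\label{s:gap}

\subsection{Notation and Yomdin's charts}
Throughout, $D:=d^{k-1}$. We write $\dist_n(x,y):=\max_{0\leq j<n}\dist(f^jx,f^jy)$, and $B_n(x,\eps)$ for the corresponding Bowen balls. The differential of a map $h$ is $h_*$. The letters $C,c$ denote positive constants which may change from line to line.

We use the following standard facts \cite{DS2}. We have $f^*T=dT$ and $T=\omega+dd^cG$, where $G$ is continuous in $(f,x)$. The probability measures $\mu$ and $\sigma$ give no mass to proper local analytic sets. The set $J_k$ is totally invariant and lower semicontinuous in $f$. Its repelling periodic points are dense in it, and each of them stays in $J_k$ under small perturbations.

\begin{proposition}[Yomdin \cite{Yo}, see also \cite{Gr2,Bu}]\label{yomdin}
Given $\eta>0$ and $s\geq1$, there is $\eps_0>0$ with the following property. Let $\Sigma_0$ be a compact subset of a locally closed smooth submanifold $\Sigma\subset\P^k$ of real dimension $p$. Then each set $\Sigma_0\cap B_n(x,\eps_0)$ is covered by the images of at most $Ce^{\eta n}$ maps $\psi:[0,1]^p\to\Sigma$ such that the derivatives of order $1,\dots,s$ of $f^j\circ\psi$ are bounded by $1$ for $0\leq j<n$. The constant $C$ is independent of $x$ and $n$, and can be taken the same for all hyperplanes.
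\end{proposition}

The bound is sometimes stated for the last time only. In the inductive construction, the reparametrizations made after time $j$ change the derivatives at time $j$ by a factor polynomial in $n$, and a subdivision removes this factor.

The next estimate is of the kind used in \cite{DT2,Di}.

\begin{lemma}\label{bowen}
Let $\eta>0$, and let $\Sigma_0$ be a compact subset of a locally closed smooth complex hypersurface $\Sigma$. For $\eps$ small enough, and all $x$ and $n$,
\[(T^{k-1}\wedge[\Sigma])\big(\Sigma_0\cap B_n(x,\eps)\big)\leq Ce^{\eta n}D^{-n}.\]
The constants $\eps$ and $C$ can be taken the same for all hyperplanes.
\end{lemma}

\begin{proof}
Put $\Omega_n:=\sum_{j<n}(f^j)^*\omega$ and $B^i:=B_n(x,2^i\eps)$. We may assume that $B^0$ meets $\Sigma_0$, so that $\Sigma\cap B^k$ lies in a fixed compact subset of $\Sigma$. A product of $n$ cut-off functions composed with the $f^j$ gives a function $0\leq\chi_i\leq1$, equal to $1$ on $B^i$ and supported in $B^{i+1}$, with $\pm dd^c\chi_i\leq Cn\Omega_n$. Let $R:=T^{k-2-i}\wedge\Omega_n^i\wedge[\Sigma]$, for $0\leq i\leq k-2$. By Stokes' formula,
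\begin{align*}
d^{n-1}\int_{B^i}T\wedge R&\leq\int\chi_i\,(f^{n-1})^*\omega\wedge R+\int (G\circ f^{n-1})\,dd^c\chi_i\wedge R\\
&\leq Cn\int_{B^{i+1}}\Omega_n\wedge R.
\end{align*}
So the mass in question is at most $Cn^{k-1}D^{-n}\int_{\Sigma\cap B^{k-1}}\Omega_n^{k-1}$. By Proposition~\ref{yomdin}, the last integral is at most $Cn^{k-1}e^{\eta n/2}$.
\end{proof}

\subsection{Complexifying the charts}
We call $x$ \emph{$(n,\delta)$-tame} if some $(n,\delta)$-curve centered at $x$ is contained in $B_n(x,\delta)$. Two tame points with $\dist_n\geq3\delta$ carry separated curves. Hence
\begin{equation}\label{cover}
\text{the tame points are covered by $N(n,\delta)$ balls $B_n(\cdot,3\delta)$.}
\end{equation}
Let $L>1$ be a Lipschitz constant of $f$.

\begin{lemma}\label{complexify}
Let $\alpha:=\delta/4$, and let $s\geq2$ satisfy $2\alpha s>\log L$. The following holds for $n$ large. If $\psi$ is as in Proposition~\ref{yomdin} and some partial derivative of $\psi$ at $t$ has norm at least $e^{-\alpha n}$, then $x:=\psi(t)$ is $(n,\delta)$-tame.
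\end{lemma}

\begin{proof}
Restrict $f^j\circ\psi$ to the corresponding real segment through $t$. Let $P_j(\tau)$ be its Taylor polynomial of degree $s$ at $t$, in an affine chart centered at $f^j(x)$. The coefficients of $P_j$ are bounded, and we now let $\tau$ be complex. On a fixed disk, $f\circ P_j-P_{j+1}$ is holomorphic and bounded, and it vanishes to order $s+1$ at $0$. For $|\tau|\leq\rho:=e^{-2\alpha n}$ and $j<n$, we get
\[\dist\big(f^j(P_0(\tau)),P_j(\tau)\big)\leq CnL^n\rho^{s+1}\leq\rho.\]
Thus $P_0(\{|\tau|\leq\rho\})\subset B_n(x,C\rho)\subset B_n(x,\delta)$. This disk has area $O(\rho^2)$. For $|\tau|=\rho$ we have $\dist(P_0(\tau),x)\geq ce^{-\alpha n}\rho-C\rho^2>e^{-\delta n}$. So the intersection of the disk with $B(x,e^{-\delta n})$ is an $(n,\delta)$-curve.
\end{proof}

\subsection{Producing an entropy gap}

\begin{definition*}
A finite measure $m$ has an \emph{entropy gap} if there are $\beta,\eps_1>0$ such that $m(E_n)\to0$ whenever each Borel set $E_n$ is covered by at most $D^ne^{\beta n}$ sets of $\dist_n$-diameter less than $\eps_1$.
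\end{definition*}

By a theorem of De Th\'elin and Dinh \cite[Theorem 2.1]{Di}, the topological entropy of $f$ on a compact set disjoint from $J_k$ is at most $\log D$. Hence \emph{a measure with an entropy gap is carried by $J_k$}.

\begin{proposition}\label{gap}
If $\htop(f)<\log D$, then $\sigma$ has an entropy gap. In particular, $J_{k-1}=J_k$.
\end{proposition}

\begin{proof}
We have $\sigma=\int T^{k-1}\wedge[H]\,dH$, where $dH$ is the invariant probability measure on hyperplanes. Choose $\eta>0$, and then $\delta>0$, so that $N(n,\delta)\leq CD^ne^{-2\eta n}$ and Lemma~\ref{bowen} holds for hyperplanes with $\eps=4\delta$. Let $F_n$ be the $\delta$-neighborhood of the tame points for $\dist_n$. By \eqref{cover}, $\sigma(F_n)\leq Ce^{-\eta n}$.

Take $\alpha$ and $s$ as in Lemma~\ref{complexify}. Choose $\eps_1<\delta/2$ for which Proposition~\ref{yomdin} and Lemma~\ref{bowen} hold with the exponent $\alpha/2$. Let $x\notin F_n$. After a bounded subdivision, $B_n(x,\eps_1)$ is covered by $Ce^{\alpha n/2}$ charts which meet it and have $\dist_n$-diameter less than $\delta/2$. These charts contain no tame point, so by Lemma~\ref{complexify} their diameters are at most $Ce^{-\alpha n}$. The hyperplanes which meet $B_n(x,\eps_1)$ therefore have measure at most $Ce^{\alpha n/2}e^{-2\alpha n}$. Lemma~\ref{bowen} gives
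\[\sigma(B_n(x,\eps_1))\leq Ce^{-\alpha n}D^{-n}.\]
With $\beta=\alpha/2$, any $E_n$ as in the definition has $\sigma(E_n)\leq Ce^{-\eta n}+Ce^{-\alpha n/2}$.
\end{proof}

\section{Proof of Theorems~\ref{stable} and~\ref{singular}}\label{s:stable}

\subsection{Strategy of the proof}
Both theorems follow from one statement.

\begin{proposition}\label{rigid}
If a nonzero measure $m\leq\sigma$ has an entropy gap, then $f$ is not stable.
\end{proposition}

Together with \eqref{upper} and Proposition~\ref{gap}, this gives Theorem~\ref{stable}. For Theorem~\ref{singular}, let $\nu$ be ergodic with $h_\nu(f)>\log D+2\beta$ for some $\beta>0$, and suppose that $\min(\sigma,\nu)\neq0$. By the Brin--Katok formula \cite{BK}, there are sets of $\nu$-measure arbitrarily close to $1$ on which $\nu(B_n(x,\eps))\leq CD^{-n}e^{-2\beta n}$ for some $\eps,C$ and all $n$. The restriction of $\min(\sigma,\nu)$ to a large enough such set is nonzero and has an entropy gap.

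We now suppose that $f$ is stable and that $0\neq m\leq\sigma$ has an entropy gap, with constants $\beta,\eps_1$. We first show that a definite part of $\sigma$ lies in the images of inverse branches defined on a fixed ball and for a fixed disk of parameters. At each parameter, the squares of the derivatives of the branches of length $n$ have sum $O(D^n)$, for a cohomological reason. By Cauchy's estimates, these weights vary little with the parameter, uniformly in $n$. This forces two nearby maps to have multipliers of the same modulus, which is not the case in general.

\subsection{Choosing the family}

\begin{lemma}\label{mult}
For $n\geq1$ and $t>1$, the set of $g\in\HH$ such that $g^n$ has a fixed point with an eigenvalue of modulus $t$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
The triples $(g,p,w)$, where $g^n(p)=p$ and $w$ is an eigenvalue at $p$, form a variety which is finite over $\HH$. It is locally defined by $k+1$ equations in $\HH\times\P^k\times\C$, so each of its components maps onto $\HH$. It suffices to show that $w$ is not a nonzero constant on any component. If it were, this value would be an eigenvalue for every $g\in\HH$.

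Let $g$ be the $k$-th symmetric product of $z^d+b$, acting on $\mathrm{Sym}^k\P^1=\P^k$. A fixed point of $g^n$ is a divisor whose points are fixed by the $nk!$-th iterate of $z^d+b$. Use as coordinates the power sums of a local coordinate at each of these points. Then the differential of $g^{nk!}$ is triangular, and its eigenvalues are positive powers of multipliers of $z^d+b$. Each of these is $0$ or tends to infinity with $b$, which is a contradiction.
\end{proof}

By Lemma~\ref{mult} and Fubini's theorem, we can choose a small disk $(f_\lambda)_{|\lambda|<2}$ in a line through $f=f_0$ such that:
\begin{itemize}
\item[(S0)] for almost every $\lambda$, no eigenvalue of an iterate of $f_\lambda$ at a repelling fixed point has the same modulus as such an eigenvalue of an iterate of $f$.
\end{itemize}
Put $\hat f(\lambda,x):=(\lambda,f_\lambda(x))$. Let $\CC$ be its critical set and $\hat T=\omega+dd^c\hat G$ its Green current. Stability gives two more properties, after rescaling the parameter.
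\begin{itemize}
\item[(S1)] $\hat T^k\wedge[\CC]=0$.
\item[(S2)] For each $x\in J_k$, there is a holomorphic map $\gamma:\DD\to\P^k$ with $\gamma(0)=x$ such that all the maps $\gamma_j(\lambda):=f_\lambda^j(\gamma(\lambda))$ are $1$-Lipschitz.
\end{itemize}
Indeed, the projection of $\hat T^k\wedge[\CC]$ to the parameter is the $dd^c$ of the sum of the Lyapunov exponents \cite{BB}. The support of an equilibrium web is a compact invariant family of graphs which covers $J_k$ \cite[Theorem 1.1 and Lemma 2.5]{BBD}.

\begin{lemma}\label{count}
Let $\eps>0$. Let $V$ be either $\CC\cap(\DD\times\P^k)$, or $\{\lambda\}\times H$ with $\lambda\in\DD$ and $H$ a hyperplane. For each $l\geq1$, $V$ is the union of at most $Cl^kD^l$ sets whose images by $\hat f^j$, $0\leq j<l$, have diameter at most $\eps$. The constant $C$ does not depend on $V$ or $l$.
\end{lemma}

\begin{proof}
We follow Gromov \cite{Gr1}. By Lelong's inequality, it suffices to bound by $Cl^kD^l$ the volume of the graph of $(\hat f^j)_{j<l}$ over $V$, the parameter disk being slightly enlarged. Put $\omega_j:=(\hat f^j)^*\omega$. The volume is a sum of $O(l^k)$ terms. Those with $k-1$ factors $\omega_j$ are $O(D^l)$, by B\'ezout's theorem in each fiber. The others occur only for $\CC$, and are bounded by
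\[\int\chi(\lambda)\,\omega_{j_1}\wedge\dots\wedge\omega_{j_k}\wedge[\CC],\]
where $\chi$ is a cut-off function. Substitute $\omega_j=d^j\hat T-dd^c(\hat G\circ\hat f^j)$ in one factor at a time and integrate by parts. Each error term contains $dd^c\chi$, so it is $O(D^l)$ as before. The last term vanishes by (S1).
\end{proof}

\subsection{Finding inverse branches of uniform size}
A \emph{branch of length $n$} on the product of a parameter disk and a ball is a holomorphic map $(\lambda,y)\mapsto h_\lambda(y)\in\P^k$ with $f^n_\lambda\circ h_\lambda=\mathrm{id}$. We write $|h|=n$. Two branches of the same length which agree at a point are equal. For $x\in J_k$, put $x_j:=f^j(x)$ and take $\gamma$ as in (S2). If $g$ has length $i$, if $g_0(x_j)=x_{j-i}$, and if the graph of $\gamma_j$ stays in the domain of $g$, then by analytic continuation
\begin{equation}\label{graph}
g_\lambda(\gamma_j(\lambda))=\gamma_{j-i}(\lambda).
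\end{equation}

Fix $\eps<\eps_1/3$ so small that each ball of radius $\eps$ lies in a standard affine chart, with coordinates bounded by $2$. Since $\hat f$ is finite, there is $\eps'<\eps/2$ such that a connected subset of $\DD\times\P^k$ has diameter less than $\eps$ as soon as its image has diameter at most $5\eps'$. For $0<r<\eps'/4$, put
\[r_i:=r\Big(1+\frac1{i+1}\Big),\qquad \Pi_i(y):=\{|\lambda|<r_i\}\times B(y,r_i).\]
We call $j$ a \emph{good time} for $x\in J_k$ if, for every $0\leq i\leq j$, there is a branch $g^i$ of length $i$ on $\Pi_i(x_j)$ such that
\begin{equation}\label{good}
g^i_0(x_j)=x_{j-i}\quad\text{and}\quad\diam g^i_\lambda\big(B(x_j,r_i)\big)\leq\frac{\eps'}{i+1}\ \text{ for }|\lambda|<r_i.
\end{equation}
By \eqref{graph}, a branch satisfying \eqref{good} takes its values in $B(x_{j-i},2\eps')$.

The next lemma combines three classical ideas: the counting of inverse branches \cite{BD}, shrinking radii \cite{Pr}, and the entropy bound for orbits which shadow a singular set \cite{Bu}.

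\begin{lemma}\label{times}
There are $r,\theta>0$ and Borel sets $E_n$ with $m(E_n)\to0$ such that every $x\in J_k\setminus E_n$ has at least $\theta n$ good times in $[0,n)$.
\end{lemma}

\begin{proof}
Suppose that $j$ is not good for $x$. Let $i\geq1$ be the first index for which no branch satisfies \eqref{good}, and put $t:=j-i$. Let $U$ be the component of $\hat f^{-i}(\Pi_{i-1}(x_j))$ containing $(0,x_t)$. Then $\hat f$ maps $U$ properly onto the image of $(\lambda,y)\mapsto(\lambda,g^{i-1}_\lambda(y))$. By the choice of $\eps'$,
\begin{equation}\label{shadow}
\hat f^a(U)\subset\DD\times B(x_{t+a},\eps)\qquad\text{for }0\leq a\leq i.
\end{equation}

We claim that $U$ meets a set $V_i$, independent of $x$ and $j$, which is the union of $\CC$ and at most $Ci^{24}$ sets $\{\lambda\}\times H$, with $C$ independent of $r$. Suppose that $U$ does not meet $\CC$. Then $U$ is a covering of $\Pi_{i-1}(x_j)$, so $g^i$ exists on $\Pi_{i-1}(x_j)$, and it is the diameter bound which fails. Rescale the domain by $1/r$. Some affine coordinate $\phi$ of $g^i$ is bounded by $2$ and satisfies $\|\partial_y\phi\|\geq c/i$ at a point whose distance to the boundary is at least $c/i^2$. The second derivatives of $\phi$ near this point are $O(i^4)$. Hence, for all $\lambda/r$ in a disk of radius $ci^{-5}$, the image of $\phi(\lambda,\cdot)$ contains a disk of radius $ci^{-6}$. So there is a point where $\lambda/r$ and $\phi$ both lie in a fixed square lattice of mesh $ci^{-6}$. This leaves $O(i^{24})$ possibilities and proves the claim.

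Put $\eta:=\beta/5$ and let $I$ be a large integer. If $i<I$, the diameter of $U$ tends to $0$ with $r$. We choose $r$ so small that \eqref{shadow} then holds for all $a\leq I$. Put $l:=\max(i,I)$. Every time which is not good thus lies in an interval $[t,t+l]$, with $l\geq I$, during which the orbit of $x$ is $\eps$-shadowed by the orbit of a point of $V_1\cup\dots\cup V_l$.

Now let $x$ have fewer than $\theta n$ good times in $[0,n)$, with $n$ large. Cover the other times by a minimal family of such intervals $[t_a,t_a+l_a]$, with $t_1<t_2<\cdots$. No integer lies in three of them. So $\sum l_a\leq3n$, and there are at most $3n/I$ intervals. If $I$ is large, there are at most $e^{\eta n}$ such families. Let $I_a$ be the part of the $a$-th interval which precedes $t_{a+1}$ and $n$. The $I_a$ are disjoint and still cover the times which are not good.

By Lemma~\ref{count}, the orbit during $I_a$ is determined up to $3\eps$ by one of
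\[Cl_a^{25+k}D^{\#I_a}\leq e^{\eta l_a}D^{\#I_a}\]
choices. The inequality holds if $I$ is large, independently of $r$. At each of the remaining times, of which there are at most $\theta n$, we record a ball from a fixed finite cover by balls of radius $\eps$. For $\theta$ small, this gives at most $e^{\eta n}$ choices. In total, the points $x$ under consideration are covered by $D^ne^{5\eta n}$ closed sets of $\dist_n$-diameter at most $3\eps$. We let $E_n$ be their union and apply the entropy gap.
\end{proof}

\subsection{Building measures on the set of branches}
Put $\rho:=r/2$ and $\Delta:=\{|\lambda|<\rho/10\}$. Let $B:=B(y_0,\rho)$, where $y_0$ will be chosen in Lemma~\ref{recur}, and write $aB:=B(y_0,a\rho)$. The \emph{truncations} of a branch $h$ are the branches $f_\lambda^{|h|-l}\circ h_\lambda$, for $0\leq l\leq|h|$. Given an integer $N_0$, a branch on $\Delta\times B$ is \emph{admissible} if:
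\begin{itemize}
\item each of its truncations takes its values in a ball of radius $\eps$;
\item each of its truncations whose length is a positive multiple of $N_0$ is $\frac1{10}$-Lipschitz in $y$.
\end{itemize}
It is \emph{thin} if, moreover, each truncation $g$ satisfies $\diam g_\lambda(B)\leq\eps'/(|g|+1)$ for all $\lambda\in\Delta$. By \eqref{good} and Cauchy's estimates, we can fix $N_0$, independently of $y_0$, so that $g^j$ restricts to a thin branch whenever $j$ is a good time and $x_j\in\frac1{10}B$.

Let $\GG$ be the set of admissible branches. A \emph{loop} is an admissible branch with values in $\frac12B$ whose length is a positive multiple of $N_0$. We write $hg$ for the branch $h_\lambda\circ g_\lambda$. If $g$ is a loop, then $\GG g\subset\GG$. For this inclusion, it is enough that $g$ take its values in $B$ rather than $\frac12B$.

\begin{lemma}\label{nested}
If $g_1,g_2$ are loops with $|g_1|\leq|g_2|$, then $\GG g_2$ is either contained in $\GG g_1$ or disjoint from it. The sets are disjoint if $|g_1|=|g_2|$ and $g_1\neq g_2$.
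\end{lemma}

\begin{proof}
Suppose that $h_1g_1=h_2g_2$. Then $g_2=gg_1$, where $g$ is a truncation of $h_1$. If $|g|=0$, then $g_1=g_2$. Otherwise $g_\lambda(B)$ meets $\frac12B$ and has diameter at most $\rho/5$, so it lies in $B$. Hence $\GG g\subset\GG$ and $\GG g_2\subset\GG g_1$.
\end{proof}

For $h\in\GG$ and a vector $\xi$ tangent to $B$, define the weight
\[w_h(\lambda,\xi):=D^{-|h|}\,|h_{\lambda*}\xi|^2.\]
The probability measures $\sigma_{\lambda,n}:=D^{-n}(f_\lambda^n)^*\omega^{k-1}\wedge\omega$ converge to the measure $\sigma_\lambda$ associated with $f_\lambda$. If $|h|=n$, then
\[D^{-n}\int_B\omega^{k-1}\wedge h_\lambda^*\omega=\sigma_{\lambda,n}(h_\lambda(B)),\]
and the sets $h_\lambda(B)$ with $|h|=n$ are disjoint. We apply Cauchy's estimates to the differential of $h$, in a chart containing its image. For $\lambda\in\frac12\Delta$ and $\xi$ of norm at most $1$ based in $\frac34B$, this gives
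\begin{equation}\label{cauchy}
w_h(\lambda,\xi)\leq C\sigma_{\lambda,n}(h_\lambda(B)),\qquad\sum_{h\in\GG,\ |h|=n}\|w_h\|_{C^1}\leq C.
\end{equation}

Let $\LIM$ be the limit of Ces\`aro means along a non-principal ultrafilter. It is a positive, shift-invariant linear form on bounded sequences which extends the usual limit. The formula
\[M^\lambda_\xi(E):=\LIM_n\sum_{h\in E,\ |h|=n}w_h(\lambda,\xi)\]
defines a finitely additive measure on the subsets of $\GG$. By \eqref{cauchy}, it is bounded and \emph{Lipschitz in $(\lambda,\xi)$ for the total variation norm}. Its total mass $Q_\lambda(\xi):=M^\lambda_\xi(\GG)$ is a continuous semipositive Hermitian form on the tangent bundle of $\frac34B$. By shift invariance, every loop $g$ satisfies
\begin{equation}\label{invariance}
M^\lambda_\xi(\GG g)=D^{-|g|}Q_\lambda(g_{\lambda*}\xi)\leq Q_\lambda(\xi).
\end{equation}

The set $Z_\lambda\subset\frac34B$ where the rank of $Q_\lambda$ is below its maximum is a proper analytic subset. To see this, measure each $h_{\lambda*}\xi$ with the Euclidean norm of a chart, which does not change the kernel. The form becomes $\|\Phi(y)\xi\|^2$, where $\Phi=(D^{-|h|/2}h_{\lambda*})_h$ and $\|(a_h)\|^2=\LIM_n\sum_{|h|=n}|a_h|^2$. By \eqref{cauchy}, $\Phi$ is a holomorphic family of linear maps from $\C^k$ to the associated Hilbert space. So $Z_\lambda$ is the zero set of an exterior power of $\Phi$.

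Let $\LL_i$ be the set of thin loops of length $i$.

\begin{lemma}\label{recur}
We can choose $y_0$, a unit vector $\xi$ based in $\frac12B$, and $c_0>0$, such that $\sum_{g\in\LL_i}M^0_\xi(\GG g)\geq c_0$ for infinitely many $i$.
\end{lemma}

\begin{proof}
Let $A_j$ be the union of the sets $h_0(\frac1{10}B)$ over the thin branches of length $j$. Cover $\P^k$ by finitely many balls of radius $\rho/10$. By Lemma~\ref{times}, we can take for $y_0$ the center of one of them so that $b:=\LIM_j m(A_j)>0$. Put $p(i):=\LIM_j m(A_j\cap A_{j+i})$. As in Khintchine's recurrence theorem, the Cauchy--Schwarz inequality applied to $\sum_{a<q}\mathbf 1_{A_{j+aN_0}}$ gives
\[\sum_{0\leq a,a'<q}p(|a-a'|N_0)\geq q^2b^2\qquad\text{for all }q.\]
Hence $p(i)\geq b^2/2$ for infinitely many multiples $i$ of $N_0$.

Fix such an $i>0$ and let $x\in J_k\cap A_j\cap A_{j+i}$. Let $g$ be the truncation of length $i$ of the thin branch which sends $x_{j+i}$ to $x$. By \eqref{graph}, $g_\lambda(B)$ meets $\frac15B$. Its diameter is at most $\rho/5$, so $g\in\LL_i$. Thus $x\in(hg)_0(\frac1{10}B)$ for some $h\in\GG$ of length $j$. Let $(e_a)$ be a smooth unitary frame on $B$. Since $m\leq\sigma$ and $f^*T^{k-1}=DT^{k-1}$,
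\[m(A_j\cap A_{j+i})\leq C\sum_{a=1}^k\int_{\frac1{10}B}\ \sum_{g\in\LL_i}\ \sum_{|h|=j}w_{hg}(0,e_a(y))\,d\sigma(y).\]
The integrands are equicontinuous by \eqref{cauchy}, so $\LIM_j$ commutes with the integral. We get a unit vector $\xi_i$ based in $\frac1{10}B$ with $\sum_{g\in\LL_i}M^0_{\xi_i}(\GG g)\geq c$. By the Lipschitz property, any limit point $\xi$ of the $\xi_i$ is suitable.
\end{proof}

\subsection{Using a martingale to compare multipliers}
We fix this $\xi$ and drop it from the notation. We take $\lambda$ as in (S0), so small that the total variation of $M^\lambda-M^0$ is less than $c_0/4$. Below, $a$ stands for either $0$ or $\lambda$.

For $t>0$, let $\LL_i^*$ be the set of $g\in\LL_i$ such that
\begin{enumerate}
\item $\frac12M^0(\GG g)\leq M^\lambda(\GG g)\leq2M^0(\GG g)$;
\item $Q_a(g_{a*}\xi)\geq t|g_{a*}\xi|^2$ for $a=0,\lambda$;
\item $g_a(B)$ is at distance at least $t$ from $Z_a$ for $a=0,\lambda$.
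\end{enumerate}
We bound the masses $M^a(\GG g)$ of the other loops. Those which fail (1) have total $M^0$-mass at most $c_0/2$. By \eqref{cauchy} and \eqref{invariance}, those which fail (2) at $a$ have total $M^a$-mass at most $Ct$. For $i$ large, those which fail (3) at $a$ send $B$ into
\[K_t:=\{y\in\tfrac12\overline B:\ \dist(y,Z_a)\leq2t\},\]
so their total $M^a$-mass is at most $C\sigma_{a,i}(K_t)$. The upper limit of this quantity is at most $C\sigma_a(K_t)$, which tends to $0$ with $t$. We can therefore fix $t$ such that, for infinitely many $i$,
\begin{equation}\label{many}
\sum_{g\in\LL_i^*}M^0(\GG g)\geq c_0/4.
\end{equation}

Put $M:=M^0+M^\lambda$. Let $\mathcal F_i$ be the finite algebra generated by the sets $\GG g$, where $g$ is a loop of length at most $i$. By Lemma~\ref{nested}, $\GG g$ is an atom of $\mathcal F_i$ when $|g|=i$. The densities $Y_i$ of $M^\lambda$ with respect to $M$ on $\mathcal F_i$ form a martingale with values in $[0,1]$. Its increments are orthogonal, so it is a Cauchy sequence for the $L^2(M)$ norm.

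Fix a loop $u$ in one of the sets $\LL_{i}^*$. For $g\in\LL_i^*$, the value $Y$ of $Y_i$ on $\GG g$ lies in $[\frac13,\frac23]$. For $l\geq0$ we have
\[\frac{M^\lambda(\GG u^lg)}{M^\lambda(\GG g)}-\frac{M^0(\GG u^lg)}{M^0(\GG g)}=\frac{M^\lambda(\GG u^lg)-YM(\GG u^lg)}{Y(1-Y)M(\GG g)}.\]
The sum over $g\in\LL_i^*$ of the absolute values of the numerators is at most $\|Y_{i+l|u|}-Y_i\|_{L^1(M)}$, which tends to $0$ as $i\to\infty$. By \eqref{many} and a diagonal argument, there is a sequence of loops $g\in\bigcup_i\LL_i^*$ along which the left side tends to $0$ for every $l$.

By (2), we may assume that along this sequence the vectors $g_{a*}\xi/Q_a(g_{a*}\xi)^{1/2}$ converge to a vector $\zeta_a$. Then $Q_a(\zeta_a)=1$, and $\zeta_a$ is based outside $Z_a$ by (3). From \eqref{invariance} we obtain
\begin{equation}\label{equal}
Q_0\big((u_0^l)_*\zeta_0\big)=Q_\lambda\big((u_\lambda^l)_*\zeta_\lambda\big)\qquad\text{for all }l\geq0.
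\end{equation}

The map $u_a$ is a contraction of $B$. Its fixed point $p_a$ is a repelling periodic point of $f_a$. By (3), neither $p_a$ nor the orbit of the base point of $\zeta_a$ meets $Z_a$. By \eqref{invariance}, $u_{a*}$ sends $\ker Q_a$ into $\ker Q_a$. Outside $Z_a$ these kernels have the same dimension, so $u_{a*}$ induces isomorphisms of the quotient spaces, on which $Q_a$ is a continuous metric.

We now use the Poincar\'e--Perron theorem (see \cite{Pi}): if matrices $A_l$ converge to $A$ and $v_{l+1}=A_lv_l\neq0$ for all $l$, then $|v_l|^{1/l}$ converges to the modulus of an eigenvalue of $A$. Taking $2l$-th roots in \eqref{equal}, we find that $u_0$ and $u_\lambda$ have eigenvalues of the same modulus at $p_0$ and $p_\lambda$. This contradicts (S0) and proves Proposition~\ref{rigid}.\qed

\section{Proof of Theorem~\ref{generic}}\label{s:generic}

\subsection{Strategy of the proof and super-saddles}
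We call a periodic point $x_*$ a \emph{full super-saddle} if it has one eigenvalue $0$ and $k-1$ eigenvalues of modulus larger than $1$, and if $T^{k-1}\wedge[W^u_{\mathrm{loc}}(x_*)]\neq0$. By invariance, the last condition does not depend on the size of the local unstable manifold. We will prove the following.

\begin{proposition}\label{saddle}
There is a dense Zariski open set $\HH^*\subset\HH$ with the following property. If $f\in\HH^*$ is not stable and satisfies $J_{k-1}=J_k$, then $f$ is a limit of maps with a full super-saddle.
\end{proposition}

\begin{lemma}\label{robust}
If $f_1$ has a full super-saddle, then $\htop(f)\to\log D$ as $f\to f_1$.
\end{lemma}

\begin{proof}
Let $n_1$ be the period, and let $L>1$ be a Lipschitz constant for the maps near $f_1$. Let $\eta>0$ be small and put $\kappa:=L^{-2/\eta}$. For $f$ near $f_1$, the point persists as a saddle $x_*$ whose stable eigenvalue has modulus less than $\kappa$. We still have $T^{k-1}\wedge[W^u_{\mathrm{loc}}(x_*)]\neq0$, because $G$ and the unstable manifold vary continuously. Fix such an $f$ and put $F:=f^{n_1}$.

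Choose coordinates $(z,w)\in\C^{k-1}\times\C$ in which the local unstable and stable manifolds are $\{w=0\}$ and $\{z=0\}$. In a small box, $|w\circ F|\leq\kappa|w|$. Let $\Sigma_0$ be a small compact neighborhood of $x_*$ in $\{w=0\}$. For $y\in\Sigma_0$, let $(y_{-i})$ be its backward orbit under $F$ in $\{w=0\}$. Start from the vertical disk $\Gamma_0$ through $y$. The backward graph transform gives $1$-Lipschitz holomorphic graphs $\Gamma_i\ni y_{-i}$ over a fixed disk of the $w$-axis, with $F(\Gamma_i)\subset\Gamma_{i-1}$.

Take $i=\lceil\eta n\rceil$ and $W:=\Gamma_i\cap B(y_{-i},e^{-n\delta})$. The diameter of $f^j(W)$ is $O(e^{-n\delta})$ for $j\leq n_1i$, and $O(\kappa^iL^n)=O(L^{-n})$ for $n_1i\leq j<n$. So for $n$ large, all the points $y_{-i}$ are $(n,\delta)$-tame. They form a set of mass $cD^{-n_1i}$ for $T^{k-1}\wedge[w=0]$. For $\delta$ small, \eqref{cover} and Lemma~\ref{bowen} give
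\[cD^{-n_1i}\leq C\,N(n,\delta)\,e^{\eta n}D^{-n}.\]
Hence $\htop(f)\geq\log D-\eta(1+n_1\log D)$.
\end{proof}

Theorem~\ref{generic} follows from these two statements. Let $\Lambda\subset\HH^*$ be a nonempty open set. If $\htop=\log D$ on $\Lambda$, there is nothing to prove. Otherwise, by Propositions~\ref{gap} and~\ref{rigid}, some $f\in\Lambda$ is not stable and satisfies $J_{k-1}=J_k$. By Proposition~\ref{saddle} and Lemma~\ref{robust}, $\Lambda$ contains a nonempty open set on which $\htop\geq\log D-\eta$.

It remains to prove Proposition~\ref{saddle}. We will close up a critical orbit which lands on a repelling cycle. This requires a transversality condition, whose failure would produce an invariant distribution near $J_k$. We first use the equality $J_{k-1}=J_k$ to rule this out.

\subsection{Excluding invariant distributions}
A \emph{distribution} is a space of meromorphic $1$-forms of dimension $r$ over the meromorphic functions, with $0<r<k$. It need not be integrable. Invariant algebraic distributions are studied in \cite[Section 9]{LPRT}. We only need the generic case.

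\begin{lemma}\label{zariski}
There is a dense Zariski open set $\HH^*\subset\HH$ whose elements satisfy:
\begin{itemize}
\item[(G1)] the critical divisor $\Crit(f)$ is reduced and irreducible;
\item[(G2)] $d^{-kn}(f^n)^*\delta_x\to\mu$ for every $x\in\P^k$;
\item[(G3)] no distribution on $\P^k$ is invariant under $f^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Properties (G1) and (G2) hold on dense Zariski open sets by \cite{OW} and \cite{DS1} respectively. Under (G1), $f$ is a \emph{fold} at a general critical point: it has the local form $(z,w)\mapsto(z,w^2)$.

An invariant distribution is given by a twisted form $\theta\in H^0(\Omega^r(e))$ without divisorial zeros, and $e>0$ by Bott's formula. We have $f^*\theta=R\theta$, where $R$ is a polynomial of degree $(d-1)e$ which vanishes only on $\Crit(f)$. The local form of a fold shows that the order of vanishing is at most $1$. So $R$ is proportional to $\Jac(f)$ and $e=k+1$.

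The existence of a nonzero $\theta\in H^0(\Omega^r(k+1))$ with $f^*\theta\in\C\Jac(f)\theta$ is a Zariski closed condition on $f$. We check that it fails for some $f=A\circ\pi$, where $A$ is an automorphism and $\pi=[x_0^d:\dots:x_k^d]$. Write $A^*\theta=\sum a_Idx_I$, with $\deg a_I=k+1-r$. Since $\pi^*A^*\theta$ is divisible by each $x_i$, the coefficient $a_I$ is a constant multiple of $\prod_{i\notin I}x_i$. Then
\[\pi^*A^*\theta=d^r(x_0\cdots x_k)^{d-1}A^*\theta,\]
so $A^*\theta$ is proportional to $\theta$. Hence $\theta$ restricts to zero on $\{x_0=0\}$ and on all its images under the powers of $A$. We choose $A$ so that these hyperplanes are Zariski dense in the dual space. Then $\theta$ restricts to zero on every hyperplane, so $\theta=0$ because $r<k$.
\end{proof}

Fix $j_0$ with $d^k(k+1)(d-1)\sum_{j>j_0}d^{-j}\leq\frac12$, and put $\mathcal P(f):=\bigcup_{1\leq j\leq j_0}f^j(\Crit f)$. A \emph{regular preimage} of a point $c$ is a point $q$ such that, for some $j\geq0$, $f^j(q)=c$ and $f^j$ is invertible near $q$. We say that $f$ is \emph{reducible} if there is a distribution $\NN$ on a neighborhood of $J_k$ such that $f^*\NN=\NN$ near each point of $J_k$.

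\begin{lemma}\label{span}
Let $f\in\HH^*$ and $c\in J_k\setminus\mathcal P(f)$.
\begin{enumerate}
\item The set $\QQ$ of regular preimages of $c$ is dense in $J_k$.
\item Suppose that $c$ is not periodic. Let $K$ be a tangent line at $c$, and let $K_q$ be its pull-back to $q\in\QQ$. If a nonzero germ of holomorphic $1$-form at a point of $J_k$ vanishes on all the nearby lines $K_q$, then $f$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By B\'ezout's theorem, $\Crit(f)\cap f^{-j}(c)$ has at most $(k+1)(d-1)D^j$ points. Sort the preimages of $c$ under $f^n$ which are not regular according to the last critical point on their orbit. By the choice of $j_0$, they make up at most half of the $d^{kn}$ preimages counted with multiplicity. By (G2), $\mu(\overline\QQ)\geq\frac12$. So $\overline\QQ$ contains a point outside $\bigcup_{j\geq1}f^j(\Crit f)$. It then contains all the preimages of this point, and these are dense in $J_k$.

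(2) For $x\in J_k$, let $\mathcal M_x$ be the field of meromorphic germs at $x$. Let $\NN_x$ be the $\mathcal M_x$-vector space of germs of meromorphic $1$-forms which vanish on $K_q$ for all $q\in\QQ$ near $x$ outside some hypersurface. Let $r(x)$ be its dimension. By (1), $\QQ$ is not contained in a hypersurface near $x$, so $r(x)<k$. A basis of $\NN_x$ gives independent elements of $\NN_{x'}$ for $x'$ near $x$, so $r(x')\geq r(x)$.

Clearly $f^*\NN_{f(x)}\subset\NN_x$. Conversely, the trace $\Tr$ of the finite germ $f$ at $x$ sends $\NN_x$ into $\NN_{f(x)}$, because all the preimages of a point of $\QQ\setminus f(\Crit f)$ lie in $\QQ$. Let $(e_i)$ and $(e_i^*)$ be dual bases of $\mathcal M_x$ over $\mathcal M_{f(x)}$ for the trace. Every form $\alpha$ satisfies $\alpha=\sum e_i^*\,f^*\Tr(e_i\alpha)$. So $f^*\NN_{f(x)}$ spans $\NN_x$, and $r\circ f=r$.

By (G2), every point of $J_k$ has preimages arbitrarily close to any $x\in J_k$. Hence $r$ is constant, and it is positive by hypothesis. The spaces $\NN_x$ are then locally spanned by the same forms. They glue to an invariant distribution near the compact set $J_k$.
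\end{proof}

\begin{lemma}\label{irreducible}
If $f\in\HH^*$ satisfies $J_{k-1}=J_k$, then no map close to $f$ is reducible.
\end{lemma}

\begin{proof}
Suppose first that $f$ itself is reducible. Let $U$ be one of the finitely many components of the neighborhood which meet $J_k$. Since $J_{k-1}=J_k$, the restriction of $T^{k-1}$ to $U$ is a nonzero positive closed current of bidimension $(1,1)$ with compact support. So $U$ carries no smooth strictly plurisubharmonic function. The domain of existence of a meromorphic function on $U$ is a locally pseudoconvex Riemann domain over $\P^k$, by Levi's theorem. By the theorem of Fujita and Takeuchi \cite{Fu,Tk}, such a domain is either Stein or equal to $\P^k$. Hence every meromorphic function on $U$ is rational, and $\NN|_U$ extends to a distribution $\NN_U$ on $\P^k$.

By (G2), for $n$ large, $(f^n)^*\NN_{U'}=\NN_U$ for all the components $U'$. So the $\NN_{U'}$ coincide and define an invariant distribution on $\P^k$. This contradicts (G3).

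Now suppose that $f$ is the limit of maps $f_j$ with invariant distributions $\NN_j$ near $J_k(f_j)$, all of the same dimension $r$. Take a repelling periodic point $p\in J_k\setminus\mathcal P(f)$, and let $p_j$ be its continuation. By Lemma~\ref{span}(1), $\NN_j$ is nonsingular at some regular preimage of $p_j$, hence at $p_j$. Let $g_j$ be the inverse branch fixing $p_j$, and choose balls $B'\Subset B$ around $p$ with $g_j(B)\subset B'$.

Near $p_j$, the distribution $\NN_j$ is given by a nonvanishing $r$-form $\theta_j$ with $g_j^*\theta_j=a_j\theta_j$. After multiplying $\theta_j$ by $\prod_{l\geq0}(a_j\circ g_j^l)/a_j(p_j)$, we may assume that $a_j$ is constant. It is a product of $r$ eigenvalues of $g_j$, so it is bounded away from $0$. The functional equation extends $\theta_j$ to $B$, where it defines $\NN_j$ near each point of $J_k(f_j)$. It also gives $\sup_B|\theta_j|\leq C\sup_{B'}|\theta_j|$. After normalization, a subsequence converges to a nonzero decomposable form $\theta$ on $B$.

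Choose a non-periodic point $c\in (J_k\cap B)\setminus\mathcal P(f)$ with $\theta(c)\neq0$, and a line $K$ in the kernel of $\theta(c)$. Let $q\in B$ be a regular preimage of $c$, and let $h$ be the inverse branch sending $c$ to $q$. The point $c$ is a limit of points of $J_k(f_j)$. So the perturbed branches preserve $\theta_j$ up to a factor, and $h^*\theta$ is a multiple of $\theta$ near $c$. Hence $K_q$ lies in the kernel of $\theta(q)$. Contracting $\theta$ with $r-1$ suitable constant vectors, we get a nonzero $1$-form which vanishes on all these lines. By Lemma~\ref{span}(2), $f$ is reducible, which we have excluded.
\end{proof}

\subsection{Finding a transverse Misiurewicz relation}
We will rescale twice near a repelling point, using the next lemma.

\begin{lemma}\label{normal}
Let $g_\lambda$ be a holomorphic family of invertible germs with an attracting fixed point. There are coordinates $y$ centered at this point, holomorphic in $\lambda$ near $0$, in which the $g_\lambda$ are polynomial automorphisms and the following hold.
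\begin{enumerate}
\item For every $c>0$, the maps $g_0^{-l}\circ g_\lambda^l$ and their inverses converge to the identity as $l\to\infty$, locally uniformly in $y$ and uniformly for $|\lambda|\leq e^{-cl}$.
\item For every nonzero germ $H(y)$, there are $\eps_l>0$ such that a subsequence of $\eps_l^{-1}H\circ g_0^l$ converges locally uniformly to a nonzero polynomial $P$. If $H(0)=0$, then $P(0)=0$ and $\eps_l$ decays exponentially.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the linear map which acts on each characteristic subspace of the differential of $g_0$ by the modulus of the eigenvalue. The Poincar\'e--Dulac theorem with parameters gives coordinates in which all the $g_\lambda$ commute with $A$. Indeed, we first make the linear parts block diagonal. For $\lambda$ small, the homological equation can then be solved for every monomial which does not commute with $A$, and only finitely many monomials commute with $A$. Finally, a contraction is conjugate to any high enough jet of itself, holomorphically in $\lambda$.

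Write $g_\lambda=Au_\lambda$. The map $u_\lambda$ acts linearly on each of the finite-dimensional spaces $E_\rho:=\{P:\ P\circ A=\rho P\}$. The eigenvalues of $u_0$ on $E_\rho$ have modulus $1$, so $\|u_0^{\pm l}\|$ grows at most polynomially. Expanding $u_\lambda^l$, we get $\|u_0^{-l}u_\lambda^l-1\|\leq(1+Cl^C|\lambda|)^l-1$, which proves (1). For (2), let $H_\rho\in E_\rho$ be the nonzero component of $H$ with the largest $\rho$. Then
\[\rho^{-l}H\circ g_0^l=H_\rho\circ u_0^l+O(e^{-cl}),\]
and the norm of $H_\rho\circ u_0^l$ lies between $cl^{-C}$ and $Cl^C$. We take $\eps_l:=\rho^l\|H_\rho\circ u_0^l\|$.
\end{proof}

Let $f$ be as in Proposition~\ref{saddle}. By Lemma~\ref{irreducible}, it has arbitrarily small neighborhoods $\Lambda\subset\HH^*$ which contain no reducible map. Fix one of them.

\begin{lemma}\label{misiurewicz}
There are a disk $(f_\lambda)$ in $\Lambda$, a repelling periodic point $p(\lambda)\in J_k(f_\lambda)$, a point $c\notin\mathcal P(f_0)$ and an integer $n$ with the following properties. The map $f_0^n$ is a fold at $c$, and $f_0^n(c)=p(0)$. The critical values of the germ of $\hat f^n$ at $(0,c)$ form a hypersurface transverse to the graph of $p$.
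\end{lemma}

\begin{proof}
Misiurewicz parameters are dense in the bifurcation locus \cite[Theorem 1.6]{BBD}. So there are a disk $(f_\lambda)$ in $\Lambda$, a repelling periodic point $p(\lambda)\in J_k(f_\lambda)$ and an integer $n_0$ such that the graph of $p$ meets $\VV:=\hat f^{n_0}(\CC)$ at an isolated point, above $\lambda=0$.

The hypersurface $\Crit(f_0)$ is not periodic. Otherwise it would be attracting, which is impossible by (G2) since it meets $J_k$. Let $\CC'\subset\CC$ consist of the points where $f_\lambda$ is not a fold, and of the points which lie in $\hat f^{-j}(\CC)$ for some $1\leq j<n_0$ or in $\hat f^j(\CC)$ for some $1\leq j\leq j_0$. By (G1), $\CC'$ has dimension at most $k-1$ near $\lambda=0$.

Apply Lemma~\ref{normal} to the inverse branch $g_\lambda$ fixing $p(\lambda)$. Near $(0,0)$, the hypersurface $\VV$ is a branched covering of the $y$-space, on which $|\lambda|\leq C|y|^{1/C}$. Choose a germ $H\neq0$ such that over $\{H\neq0\}$ this covering is unbranched and avoids $\hat f^{n_0}(\CC')$. Let $P$ be given by Lemma~\ref{normal}(2). Choose a repelling periodic point $p'\in J_k(f_0)$ near $p$, and a small ball $B'$ around $p'$ on whose closure $P\neq0$.

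For $l$ large in the subsequence, $\VV$ contains a sheet $\{(\tau_l(y),g_0^l(y)):\ y\in B'\}$ which avoids $\hat f^{n_0}(\CC')$, with $\tau_l$ exponentially small. An iterate of $\hat f$, invertible near this sheet, sends it to
\[\big\{\big(\tau_l(y),\ g_{\tau_l(y)}^{-l}\circ g_0^l(y)\big):\ y\in B'\big\}.\]
By Lemma~\ref{normal}(1), this parametrization converges to $y\mapsto(0,y)$. So for $l$ large, the hypersurface crosses the graph of the continuation of $p'$ transversally. The crossing point is the image of a point $(\lambda_1,c)\in\CC\setminus\CC'$. We move the origin to $\lambda_1$ and replace $p$ by $p'$.
\end{proof}

\subsection{Constructing the super-saddle}
We work with the data of Lemma~\ref{misiurewicz}. The return map below is modeled on the renormalization near a Misiurewicz parameter in dimension one (see \cite{Mc2}). The additional task is to control the unstable manifold.

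Apply Lemma~\ref{normal} to the inverse branch $g_\lambda$ fixing $p(\lambda)$, on a neighborhood $B_p$ which it maps into itself. The hypersurface of critical values has an equation $\lambda=\tau(y)$, with $\tau(0)=0$ and $d\tau(0)\neq0$. Along a subsequence, $\eps_l^{-1}\tau\circ g_0^l$ converges to a nonconstant polynomial $P$.

\medskip\noindent\emph{An open set which detects $T^{k-1}$.}
Take a ball $B\Subset B_p$ around $p(0)$, and potentials $\varphi_\lambda$ of the Green currents $T_\lambda$ on $\overline B$ which are continuous in $\lambda$. Let $\tilde\varphi$ be the maximal plurisubharmonic function with boundary values $\varphi_0$. We have $\tilde\varphi\geq\varphi_0$, and $\tilde\varphi\neq\varphi_0$ because $\mu(B)>0$. By the domination principle \cite{BT}, there is $\kappa>0$ such that the open set $O:=\{\tilde\varphi>\varphi_0+3\kappa\}$ meets $J_k(f_0)$.

Let $\lambda$ be so small that $|\varphi_\lambda-\varphi_0|<\kappa$. If $S$ is a closed hypersurface of $B_p$ with $T_\lambda^{k-1}\wedge[S]=0$, the comparison principle on $S$ gives $\tilde\varphi\leq\varphi_\lambda+\kappa$ on $S\cap B$. Therefore
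\begin{equation}\label{detect}
T_\lambda^{k-1}\wedge[S]\neq0\ \text{ for every closed hypersurface $S$ of $B_p$ which meets $O$.}
\end{equation}

\medskip\noindent\emph{The periodic point.}
The point $c$ lies in $J_k(f_0)$ and is not periodic. Let $K$ be the kernel of the fold at $c$. Since $f_0$ is not reducible, Lemma~\ref{span}(2) gives a regular preimage $q\in O$ of $c$ with $dP(K_q)\neq0$. An iterate $\Theta$ of $f_\lambda$ is a fold from a neighborhood of $q$ to a neighborhood of $p$, and its kernel at $q$ for $\lambda=0$ is $K_q$.

Near $p$ we use coordinates $(z,\tau(y)-\lambda)$, where $z$ consists of $k-1$ of the coordinates $y$. Near $q$ we use coordinates $x=(z,w)$, depending on $\lambda$ and ranging over a small polydisk $U$, in which $\Theta(z,w)=(z,w^2)$. The return map $R:=g_\lambda^{-l}\circ\Theta$ is an iterate of $f_\lambda$. For $x,x'\in U$, the relation $x'=R(x)$ reads
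\[z=z\circ g_\lambda^l(x'),\qquad w^2=\tau\circ g_\lambda^l(x')-\lambda.\]
Put $\lambda=\eps_lt$. By Lemma~\ref{normal}, the equations for a fixed point with $w=0$ converge to the nondegenerate system $z=0$, $t=P(z,0)$, where $P$ is now written in the coordinates $x$. So for $l$ large there is a parameter $\lambda_l=O(\eps_l)$ for which $R$ has a critical fixed point $x_*$. This point tends to $q$, so it lies in $O$. We fix $\lambda=\lambda_l$ and translate $z$ so that $x_*=0$. The relation $x'=R(x)$ becomes
\begin{equation}\label{return}
z=a_l(x'),\qquad w^2=\eps_lb_l(x'),
\end{equation}
where $a_l(0)=0$, $b_l(0)=0$, and $a_l\to0$ and $b_l\to P-P(0)$ in $C^1(U)$.

\medskip\noindent\emph{Its local unstable manifold.}
Divide all the coordinates by $\eps_l$. Then \eqref{return} becomes $z=\tilde a_l(x')$, $w^2=\tilde b_l(x')$. Here $\tilde a_l$ converges to $0$ and $\tilde b_l$ converges to the linear form $dP(0)$, locally uniformly on $\C^k$. Since $dP(K_q)\neq0$, the kernel of this form is a graph $w=\ell(z)$.

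Let $\phi$ be holomorphic on $\{|z|<2\}$, with $\phi(0)=0$ and $|\phi-\ell|\leq1$. In the equation
\[\tilde b_l(z',w')=\phi\big(\tilde a_l(z',w')\big)^2,\]
the right side tends to $0$ uniformly. So for $l$ large, the equation defines $w'$ as a function of $z'$ in the same class, and this operation is a contraction for the uniform norm. Let $\Sigma$ be the graph of its fixed point $\phi$ over $\{|z|<1\}$. The map $x'\mapsto\big(\tilde a_l(x'),\phi(\tilde a_l(x'))\big)$ is a strong contraction of $\Sigma$, fixes $x_*$, and is a right inverse of $R$. Thus $R$ has $k-1$ eigenvalues of modulus larger than $1$ at $x_*$. The remaining eigenvalue is $0$ because $x_*$ is critical, and $\Sigma$ is a local unstable manifold.

\medskip\noindent\emph{The super-saddle is full.}
We return to the coordinates of \eqref{return}, in which $|z|=\eps_l$ on $\partial\Sigma$. Let $U_n$ be the set of points of $U$ whose first $n$ images under $R$ are defined and lie in $U$. We have $U_1\Subset U$, and $R:U_1\to U$ is proper. Consider an orbit which stays in $U$ forever, and let $X$ be the supremum of the norms of its points. By \eqref{return},
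\[X\leq o(1)X+C\sqrt{\eps_lX}.\]
Hence $X=O(\eps_l)$, and then $|z|=o(\eps_l)$ along the orbit. So for $l$ large, no such orbit starts on $\partial\Sigma$. By compactness, $\partial\Sigma\cap U_n=\varnothing$ for some $n$. Then $\Sigma\cap U_n$ is closed in $U_n$, and $R^n(\Sigma\cap U_n)$ is a closed hypersurface of $U$.

The map $\Theta$ is proper from $U$ onto a neighborhood of $p$, which contains $g_\lambda^l(B_p)$ for $l$ large. Therefore
\[S:=\big\{y\in B_p:\ g^l_\lambda(y)\in\Theta(R^n(\Sigma\cap U_n))\big\}\]
is a closed hypersurface of $B_p$. It passes through $x_*\in O$, so $T_\lambda^{k-1}\wedge[S]\neq0$ by \eqref{detect}. Now $S$ is the image of an open subset of $\Sigma$ under an iterate of $f_\lambda$, and $f_\lambda^*T_\lambda=dT_\lambda$. Hence $T_\lambda^{k-1}\wedge[\Sigma]\neq0$, and $x_*$ is a full super-saddle of $f_{\lambda_l}\in\Lambda$. This proves Proposition~\ref{saddle}, and Theorem~\ref{generic} follows.\qed

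\end{document}
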